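\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{trm}{Theorem}[section]
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem{rem}[trm]{Remark}
\newtheorem*{propA}{Proposition A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathfrak F}
\newcommand{\m}{\mathfrak m}
\newcommand{\fl}{(-\Delta)^{\frac12}}
\newcommand{\fli}{(-\Delta)^{-\frac12}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Classification of solutions for the one-dimensional\\ non-local sinh-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

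\begin{document}
\maketitle

\begin{abstract}
We determine all the solutions of $\fl u=\la(e^u-e^{-u})$ in an interval, with zero exterior data, for every $\la>0$. A solution with $k$ nodal regions exists if and only if $2\la$ is smaller than the $k$-th Dirichlet eigenvalue. It is unique up to sign, non-degenerate, and has Morse index $k$. In particular, the bubbling solutions found by DelaTorre, Mancini and Pistoia for small $\la$ lie on global analytic branches which exhaust the non-trivial solutions, and there are no towers of peaks. The proof rests on a Zakharov--Shabat system attached to each solution. We also prove the conjecture of the same authors on the critical points of the reduced energy.
\end{abstract}

\section{Introduction}

This paper is concerned with the full set of solutions of the problem
\begin{equation}\label{Eq}
\fl u=\la\,(e^u-e^{-u})\ \text{ in } I:=(-1,1),\qquad u=0\ \text{ in }\R\setminus I,
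\end{equation}
where $\la>0$. After harmonic extension to the upper half-plane, \eqref{Eq} becomes a mixed boundary value problem with the Butler--Volmer condition $\partial_\nu v=2\la\sinh v$ of corrosion theory. When this condition is imposed on the whole boundary of a planar domain, solutions with peaks of alternating sign were found by Bryan and Vogelius \cite{BV} in the disk, and by D\'avila, del Pino, Musso and Wei \cite{DDMW} in general domains for small $\la$.

Problem \eqref{Eq} was studied by DelaTorre, Mancini and Pistoia \cite{DMP}. For every $k\ge1$, and for $\la$ below a non-explicit threshold depending on $k$, they construct a solution with exactly $k$ nodal regions. Along subsequences $\la\to0$, it blows up with alternating signs at $k$ points. These points maximize, for $a_i=(-1)^{i-1}$, the function
\begin{equation}\label{F}
\F(\xi_1,\dots,\xi_k)=\sum_{i}H(\xi_i,\xi_i)+\sum_{i\ne j}a_ia_jG(\xi_i,\xi_j),\qquad -1<\xi_1<\dots<\xi_k<1,
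\end{equation}
where $G$ is the Green function of $\fl$ in $I$ and $H$ is its regular part. The construction is perturbative. It does not tell for which $\la$ such solutions exist, or whether there are others. In fact, a second family with $k$ nodal regions, forming a tower of peaks at the origin, is predicted in \cite{DMP}.

Our purpose is to answer these questions completely. Let $0<\mu_1<\mu_2<\dots$ be the Dirichlet eigenvalues of $\fl$ in $I$. A solution $u$ is \emph{non-degenerate} if $0$ is not a Dirichlet eigenvalue of $\fl-2\la\cosh u$. Its \emph{Morse index} is the number of negative eigenvalues of this operator. We also set
\[
\m(u):=\la\int_I(1+\cosh u)\,dx .
\]

\begin{trm}\label{Main}
Every non-trivial weak solution of \eqref{Eq} has finitely many zeros in $I$, and they are simple. For $k\ge1$, a solution with exactly $k$ nodal regions exists if and only if
\[
0<\la<\frac{\mu_k}{2}.
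\]
In this case there are exactly two of them, $\pm u_{k,\la}$, where $u_{k,\la}>0$ near $-1$. Moreover:
\begin{itemize}
\item $u_{k,\la}$ is non-degenerate, has Morse index $k$, and $u_{k,\la}(-x)=(-1)^{k-1}u_{k,\la}(x)$.
\item The map $\la\mapsto u_{k,\la}\in C(\bar I)$ is real analytic, and $u_{k,\la}\to0$ as $\la\to\mu_k/2$.
\item $(k-1)\pi<\m(u_{k,\la})<k\pi$.
\end{itemize}
In particular, for every $\la>0$, problem \eqref{Eq} has exactly $1+2\,\#\{k:\mu_k>2\la,\ k\le k_0\}$ solutions with at most $k_0$ nodal regions.
\end{trm}

At the other end of the branches, no subsequences are needed.

\begin{trm}\label{Blow}
If the signs $a_i\in\{-1,1\}$ alternate, then $\F$ has exactly one critical point $(\xi_1^*,\dots,\xi_k^*)$, which is its maximum point. Otherwise $\F$ has no critical point. For small $\la$, $u_{k,\la}$ is the solution constructed in \cite{DMP}, and
\[
u_{k,\la}\to2\pi\sum_{i=1}^k(-1)^{i-1}G(\xi_i^*,\cdot)\quad\text{in }C^\infty_{loc}(I\setminus\{\xi_1^*,\dots,\xi_k^*\}),\quad\text{as }\la\to0 .
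\]
\end{trm}

The statement on $\F$ was conjectured in the appendix of \cite{DMP}, where it is verified for $k\le2$. On the other hand, the towers of peaks do not exist. Indeed, take non-trivial solutions with $\la\to0$, for which either $\m(u)$ or the number of nodal regions stays bounded. Up to sign and to a subsequence, they belong to one of the families $u_{k,\la}$, whose peaks are separate.

Uniqueness is delicate for non-local equations even in dimension one, because shooting arguments are not available. For positive solutions of $(-\Delta)^su=u^p$ in an interval it was proved by Fall and Weth \cite{FW}. Like them, we combine non-degeneracy with continuation, but we have to treat solutions of arbitrary Morse index. For the linear problem, Zhang \cite{Z} has recently shown that the $k$-th eigenfunction of $(-\Delta)^s$ has $k-1$ simple zeros; the case $s=\frac12$ is recovered in Section \ref{Sec:Proofs}. On the whole line, and with $\sin u$ in place of $\sinh u$, Toland \cite{T} classified the solutions through a link with the Benjamin--Ono equation. Our proof also exploits the special form of the non-linearity, although it does not produce explicit solutions. Its core is the following result.

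\begin{trm}\label{Core}
Let $\la>0$ and let $u\not\equiv0$ be a weak solution of \eqref{Eq}. Then $u$ is non-degenerate. Moreover, $(j-1)\pi<\m(u)<j\pi$ for an integer $j$ which has the same parity as the number of nodal regions of $u$.
\end{trm}

Section \ref{Sec:Prelim} contains preliminary results and an outline of the proof of Theorem \ref{Core}. That proof occupies Sections \ref{Sec:Spec}, \ref{Sec:Zeros} and \ref{Sec:Lin}. Theorems \ref{Main} and \ref{Blow} are deduced in Section \ref{Sec:Proofs}, and the function $\F$ is studied in the appendix.

\section{Notation and preliminary results}\label{Sec:Prelim}

Weak solutions are taken in the space of $H^{1/2}(\R)$ functions vanishing outside $I$. The inverse $\fli$ of the Dirichlet operator has kernel
\[
G(\xi,x)=\frac1\pi\log\frac{1-\xi x+\sqrt{(1-\xi^2)(1-x^2)}}{|x-\xi|}\le\frac1\pi\log\frac2{|x-\xi|},
\]
and $H(\xi,x)=G(\xi,x)+\frac1\pi\log|x-\xi|$. We shall use the following known results.
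\begin{itemize}
\item[(R1)] $\fli$ is bounded from $L^\infty(I)$ to $C^{0,\frac12}(\R)$ \cite{RS}. By the Moser--Trudinger inequality \cite{M}, the right-hand side of \eqref{Eq} is in $L^2(I)$ for any weak solution. Hence weak solutions are bounded and belong to $C^{0,\frac12}(\R)$. The same holds for linear equations with bounded potential.
\item[(R2)] The eigenvalues $\mu_k$ are simple, and $\mu_k=\frac{k\pi}2-\frac\pi8+O(\frac1k)$ \cite{KKMS}.
\item[(R3)] For each $k$ and all small $\la$, there is a solution $u_\la$ of \eqref{Eq} with $k$ nodal regions, positive near $-1$, and $\m(u_\la)\to k\pi$ as $\la\to0$. Every sequence $\la\to0$ has a subsequence along which $u_\la\to2\pi\sum(-1)^{i-1}G(\xi_i,\cdot)$ in $C^\infty_{loc}(I\setminus\{\xi_1,\dots,\xi_k\})$, where $(\xi_i)$ maximizes $\F$ with alternating signs \cite[Theorems 1.1 and 1.2, Lemma 4.1, Remark 6.8]{DMP}.
\end{itemize}

Let $\sqrt{1-z^2}$ be the branch on $\C\setminus[-1,1]$ which is positive on the upper side of $I$; it is an odd function. For a real $\rho\in C^{0,\frac14}(\bar I)$ and $u=\fli\rho$, we set
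\begin{equation}\label{W}
W(z):=\frac{w(z)}{\sqrt{1-z^2}},\qquad w(z):=\frac1\pi\int_I\frac{\sqrt{1-\xi^2}\,\rho(\xi)}{\xi-z}\,d\xi .
\end{equation}
Differentiating the Green representation, one sees that $W=v_x-iv_y$ in the upper half-plane $\C_+$, where $v$ is the harmonic extension of $u$. By the Plemelj--Privalov theorem, $w$ is H\"older continuous up to each side of $[-1,1]$, endpoints included, with norm $O(\|\rho\|_{C^{0,1/4}})$. Moreover,
\begin{equation}\label{Wpm}
W(x\pm i0)=\pm u'(x)+i\rho(x)\quad(x\in I),\qquad W(z)=O(z^{-2})\quad(z\to\infty).
\end{equation}
The next identity is a complex form of the Hamiltonian identity of Cabr\'e and Sol\`a-Morales \cite{CSM}. At $z=\pm1$ it gives the Pohozaev identity of \cite{RS2}.

\begin{lemma}\label{Ham}
Let $u\not\equiv0$ solve \eqref{Eq}, and set $\rho=2\la\sinh u$, $g=2\la(\cosh u-1)$, $c=\int_Ig\,dx$. Then
\begin{equation}\label{W2}
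W(z)^2=\frac2\pi\int_I\frac{g(\xi)}{(\xi-z)^2}\,d\xi+\frac{2c}{\pi(1-z^2)},\qquad w(\pm1)^2=\frac{2c}\pi>0 .
\end{equation}
The function $\vartheta\mapsto u(\cos\vartheta)$ is $C^1$ on $[0,\pi]$ and all its zeros, endpoints included, are simple. The same holds for an eigenfunction with eigenvalue $\mu$, with $\rho=\mu u$ and $g=\mu u^2/2$.
\end{lemma}

\begin{proof}
The derivative $g'=\rho u'$ is bounded and locally H\"older continuous in $I$. By \eqref{Wpm}, the jump of $W^2$ across $I$ is $4ig'$. The function
$\frac2\pi\int_I\frac{g\,d\xi}{(\xi-z)^2}=\frac2\pi\int_I\frac{g'\,d\xi}{\xi-z}$ has the same jump. The difference of the two is holomorphic in $\C\setminus\{\pm1\}$, locally integrable in $\C$, and behaves like $-\frac{2c}\pi z^{-2}$ at infinity. This gives the first formula, and the second follows as $z\to\pm1$.

If $x_0\in I$ and $u(x_0)=0$, then $g(\xi)=O(|\xi-x_0|^2)$. Letting $z\to x_0$ vertically we get $u'(x_0)^2\ge 2c/\pi$. We conclude because $\frac d{d\vartheta}u(\cos\vartheta)=-\re w(\cos\vartheta+i0)$.
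\end{proof}

\begin{rem}\label{Stable}
If $u,\rho$ are as in Lemma \ref{Ham} and $\rho_l\to\rho$ in $C^{0,\frac14}(\bar I)$, then $\fli\rho_l\to u$ in $C^1$ with respect to $\vartheta$. So, for large $l$, $\fli\rho_l$ has the same number of nodal regions as $u$.
\end{rem}

We also need compactness for $\la$ away from $0$. The end of the next proof is the argument of Brezis and Merle \cite{BM}.

\begin{lemma}\label{Comp}
Let $u_l$ solve \eqref{Eq} with $\la=\la_l\to\la_*\in(0,\infty)$, and assume that $\m(u_l)$ is bounded. Then $u_l$ is bounded in $C^{0,\frac12}(\R)$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. We may assume that $g_l\,dx$ and $\rho_l\,dx$ converge weakly to measures $\mathfrak g$ and $\mathfrak r$ on $\bar I$. Then $|\mathfrak r|\le\mathfrak g+2\la_*dx$, and \eqref{W} and the first formula in \eqref{W2} pass to the limit. We claim that $\mathfrak g$ has no atoms.

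For real $|x|>1$ we have $W(x)^2\le0$, that is, $\int(\xi-x)^{-2}d\mathfrak g\le c/(x^2-1)$. This excludes atoms at $\pm1$. Let $x_0\in I$, $\mathfrak g_0=\mathfrak g(\{x_0\})$ and $\mathfrak r_0=\mathfrak r(\{x_0\})$. As $y\downarrow0$,
\[
yW(x_0+iy)\to\frac{i\mathfrak r_0}\pi,\qquad y^2W(x_0+iy)^2\to-\frac{2\mathfrak g_0}\pi .
\]
Hence $\mathfrak r_0^2=2\pi\mathfrak g_0\ge2\pi|\mathfrak r_0|$. If $\mathfrak g_0>0$, then $|\mathfrak r_0|\ge2\pi$, and the limit $v$ of the harmonic extensions satisfies $|v(x_0+iy)|\ge(2+o(1))\log\frac1y$. But $\int_I\cosh u_l$ is bounded, so Jensen's inequality for the Poisson integral gives $\cosh v(x_0+iy)\le1+C/y$. This contradiction proves the claim.

Thus there is $r>0$ such that, for large $l$, $\int_J|\rho_l|\le\pi/4$ for every interval $J\subset I$ of length $r$. The bound on $G$ and Jensen's inequality show that $\int_Ie^{2|u_l|}$ is bounded. Then $\rho_l$ is bounded in $L^2(I)$, $u_l$ is bounded in $L^\infty(I)$, and (R1) applies.
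\end{proof}

\subsection{Outline of the proof of Theorem \ref{Core}: a linear system in the slit plane}

Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. We use $W$ as the potential of the Zakharov--Shabat system \cite{ZS}
\begin{equation}\label{ZS}
\frac{dY}{dz}=\Big(i\z\sigma_3+\frac{W(z)}2\,\sigma_1\Big)Y .
\end{equation}
For real $\z$, this system preserves $|Y|^2$ on $\R\setminus I$. Equation \eqref{Eq} provides a different Hermitian form which is preserved on $I$. This is a relation of B\"acklund type, of the kind met in the theory of integrable boundary conditions \cite{AGGH}. Comparing the two forms, we obtain functional relations between two holomorphic functions $X(\z)$ and $M(\z)$ in the quadrant
\[
Q:=\{\re\z>0,\ \im\z>0\}.
\]
In Section \ref{Sec:Zeros} we compute $\m(u)$ in two ways in terms of the zeros of $X$. One of the computations is modelled on the dilogarithm trick of the thermodynamic Bethe ansatz \cite{Zam}. The two results are compatible only if $X$ has a single zero. In Section \ref{Sec:Lin} we linearize the functional relations and show, by Cauchy's theorem in $Q$, that the linearized relations have only the trivial solution.

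Throughout Sections \ref{Sec:Spec}--\ref{Sec:Lin}, $u\not\equiv0$ is a fixed solution, and $W,w,c$ are as in Lemma \ref{Ham}. Points on the two sides of $Q$ are written $s$ and $it$, with $s,t>0$. For a function $f(\z)$ we put $f^*(\z):=\overline{f(\bar\z)}$, and $\dagger$ denotes the conjugate transpose.

\section{Construction of the spectral functions}\label{Sec:Spec}

Let $q_\pm(z):=-iW(\pm z)=\pm w(\pm z)/\sqrt{z^2-1}$. These functions are real on $(1,\infty)$. Write $p=-i\z$, and let $p$ vary in the sector $|\arg p|<9\pi/8$ of the Riemann surface of the logarithm. Choose $\psi$ with $|\psi|<\pi$ and $|\psi+\arg p|\le\pi/2$. On the ray $1+e^{i\psi}[0,\infty)$ we solve the Volterra system
\begin{equation}\label{Volt}
a(z)=1-\frac12\int_z^\infty q_\pm\,b\,dz',\qquad b(z)=\frac12\int_z^\infty e^{-2p(z'-z)}q_\pm\,a\,dz' .
\end{equation}
The iteration converges because $q_\pm$ is integrable on the ray. We denote the values at $z=1$ by $a_\pm(\z)$ and $b_\pm(\z)$. By Cauchy's theorem they do not depend on $\psi$. They are holomorphic in the sector, have limits at $\z=0$, and are real at $\z=it$. Hence $a_\pm^*(\z)=a_\pm(e^{i\pi}\z)$ and $b_\pm^*(\z)=b_\pm(e^{i\pi}\z)$ for $|\arg\z|<5\pi/8$.

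The choice $\psi=-\frac34\arg p$ gives $b=O(|p|^{-1/2})$ on the whole ray. So, uniformly as $\z\to\infty$ in the sector,
\begin{equation}\label{abinf}
a_\pm=1+o(1),\qquad b_\pm=\Big(\pm\frac{\sqrt\pi}4\,w(\pm1)+o(1)\Big)p^{-1/2}.
\end{equation}
For $\z\in\overline{\C}_+$ we can take $\psi=0$, and then $(|a|^2+|b|^2)'=4\re p\,|b|^2$. Therefore
\begin{equation}\label{unit}
|a_\pm|^2+|b_\pm|^2\le1\ \text{ in }\overline{\C}_+,\qquad a_\pm a_\pm^*+b_\pm b_\pm^*=1\ \text{ for }|\arg\z|<5\pi/8 .
\end{equation}

Let $T(\z)$ be the transfer matrix of \eqref{ZS} from $-1$ to $1$ along the upper side of $I$. It is entire, $\det T=1$, and $T(-\z)=\sigma_1T(\z)\sigma_1$.

\begin{lemma}\label{LemT}
Let $D_0:=\z\sigma_3-\la$. Then
\begin{gather}
T\binom{a_-^*}{ib_-^*}=e^{2i\z}\binom{a_+}{-ib_+}\qquad\text{for }\z>0,\label{T1}\\
T^\dagger D_0T=D_0\qquad\text{for }\z\in\R.\label{T2}
\end{gather}
\end{lemma}

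\begin{proof}
Let $\z>0$. If $(a,b)$ solves \eqref{Volt} with $q_+$ and $\psi=\pi/2$, then $e^{i\z z}(a(z),-ib(z))$ solves \eqref{ZS} on $1+i\R_+$. If $(a,b)$ solves \eqref{Volt} with $q_-$, with parameter $e^{i\pi}\z$ and with $\psi=-\pi/2$, then $e^{i\z z}(a(-z),ib(-z))$ solves \eqref{ZS} on $-1+i\R_+$. On each ray, this is the only solution such that $e^{-i\z z}Y\to(1,0)$. Since $W\to0$ on the horizontal segments joining the rays, the two solutions are continuations of each other in $\C_+$. This proves \eqref{T1}.

On the upper side of $I$, for real $\z$, the matrix in \eqref{ZS} is $A=iA_0+\frac{u'}2\sigma_1$, where $A_0=\z\sigma_3+\la\sinh u\,\sigma_1$. Set $D:=A_0-\la\cosh u$. Then
\[
A^\dagger D+DA=\frac{u'}2(\sigma_1D+D\sigma_1)=\la u'(\sinh u-\cosh u\,\sigma_1)=-D'.
\]
So $Y^\dagger DY$ is constant on $I$. As $D(\pm1)=D_0$, we get \eqref{T2}.
\end{proof}

By Lemma \ref{LemT}, for $\z>0$ the quantity $(\z-\la)|a_\pm|^2-(\z+\la)|b_\pm|^2$ does not depend on the sign $\pm$. By \eqref{unit}, neither does the function
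\[
n:=a_\pm a_\pm^*-b_\pm b_\pm^*,\qquad\text{for which}\quad 1+n=2a_\pm a_\pm^*,\quad 1-n=2b_\pm b_\pm^* .
\]
We define
\[
X:=\z n-\la,\qquad \eta_1:=2a_+b_-e^{2i\z},\qquad \eta_2:=2a_-b_+e^{2i\z},\qquad M:=\eta_1\eta_2 .
\]
Then $\eta_1\eta_1^*=\eta_2\eta_2^*=1-n^2$, the values $n(s)$ and $M(it)$ are real, and
\begin{equation}\label{Mn}
|M(s)|=1-n(s)^2,\qquad |M(it)|\le e^{-4t},\qquad 1-n(\z)=\frac{c+o(1)}{4\z}\quad(\z\to\infty).
\end{equation}
The expansion follows from \eqref{W2} and \eqref{abinf}, and holds for $|\arg\z|<5\pi/8$. By Cauchy's estimates it can be differentiated in $\overline Q$. For the same reason, $X'$ is bounded in $\overline Q$ near $0$.

\begin{prop}\label{Rel}
There is an entire function $E$, real on the imaginary axis, such that
\begin{equation}\label{XT}
XE=\eta_1+\eta_2^*,\qquad XT_{11}=(\z-\la)a_+a_-e^{2i\z}+(\z+\la)b_+^*b_-^*e^{-2i\z}.
\end{equation}
The function $K:=\eta_2E=\eta_1E^*$ is holomorphic near $\overline\C_+\setminus\{0\}$, continuous at $0$, real on $i\R_+$, and $O(\z^{-2})$ at infinity. Moreover,
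\begin{gather}
XK=1-n^2+M\ \text{ in }\overline Q,\qquad \re K(s)=\tfrac12X(s)|E(s)|^2,\label{XK}\\
\im n(it)=-\tfrac t2K(it),\qquad |X(it)|^2=t^2+\la^2+t^2M(it)>\la^2 .\label{Xit}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{T2} and $\det T=1$, we have $T_{22}=T_{11}^*$ and $(\z-\la)T_{12}=(\z+\la)T_{21}^*$. Hence
\[
T_{12}=\tfrac i2(\z+\la)E,\qquad T_{21}=-\tfrac i2(\z-\la)E^*
\]
with $E$ entire, and $T_{12}(-\z)=T_{21}(\z)$ gives $E(-\z)=E^*(\z)$. The first row of \eqref{T1} and the conjugate of the second read
\[
a_-^*T_{11}-\tfrac12(\z+\la)b_-^*E=e^{2i\z}a_+,\qquad -b_-T_{11}+\tfrac12(\z-\la)a_-E=e^{-2i\z}b_+^* .
\]
This system has determinant $X/2$, and Cramer's rule gives \eqref{XT}. It follows that $X\eta_2E=1-n^2+M=X\eta_1E^*$. On $\R_+$ we get $X^2|E|^2=2(1-n^2)+2\re M=2X\re K$. This proves \eqref{XK}. The decay of $K$ follows from \eqref{abinf} in $\overline Q$, and by reflection in the rest of $\overline\C_+$.

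Write $n(it)=n_1+in_2$. The imaginary part of the first identity in \eqref{XK} is $n_1(tK+2n_2)=0$. Since $n_1$ is real analytic and tends to $1$, we obtain $tK=-2n_2$. The real part now becomes $n_1^2+n_2^2+2\la n_2/t=1+M$, which is the formula for $|X(it)|^2$.
\end{proof}

\section{Location of the zeros}\label{Sec:Zeros}

By \eqref{Xit}, $X$ has no zeros on the imaginary axis. Also $X\sim\z$ at infinity and $X(0)=-\la$. Let $\z_1,\dots,\z_d$ be the zeros of $X$ in the right half-plane, repeated according to multiplicity. The goal of this section is to prove that $d=1$.

Take $\arg X(it)$ continuous, with limit $\pi/2$ as $t\to\infty$. By the argument principle, it tends to $d\pi$ as $t\to0$. In particular $d$ is odd. Since $|X(it)|>\la$, the function $n(it)=(X+\la)/(it)$ does not vanish, and
\begin{equation}\label{argn}
\arg n(it)=\arg X(it)-\frac\pi2+\arg\Big(1+\frac\la{X(it)}\Big),
\end{equation}
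where the last term lies in $(-\frac\pi2,\frac\pi2)$. Thus $\arg n(it)\to0$ as $t\to\infty$, and $\liminf_{t\to0}\arg n(it)\ge(d-1)\pi$. We can therefore choose $t_r>0$ with
\[
\arg n(it_r)=r\pi,\qquad 1\le r\le d-2 .
\]
If $d\ge3$ and the value $(d-1)\pi$ is attained, we choose $t_{d-1}>0$ in the same way. If $d\ge3$ and it is not attained, we set $t_{d-1}:=0$ and speak of the \emph{exceptional case}. Define
\[
\Phi(\z):=K(\z)\,\frac{\prod_{j=1}^d(\z^2-\z_j^2)}{\prod_{r=1}^{d-1}(\z^2+t_r^2)} .
\]

\begin{lemma}\label{Car}
We have $\re\Phi>0$ in $\C_+$. Consequently:
\begin{itemize}
\item[(i)] The zeros of $X$ are real and simple, $\la<\z_1<\dots<\z_d$, and $n^2<1$ on $\R_+$.
\item[(ii)] In $\C_+$, $M$ can vanish only at the points $it_r$, with order $\nu_r\in\{0,1,2\}$. The vanishing factor is $a_+a_-$ if $r$ is odd, and $b_+b_-$ if $r$ is even.
\item[(iii)] $M(\z_j)<0$ for all $j$, and $\frac d{ds}\arg M(s)>0$ whenever $M(s)<0$.
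\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{Xit}, $K(it_r)=0$ if $t_r>0$. So $\Phi$ is holomorphic near $\overline\C_+\setminus\{0\}$, real on $i\R_+$, and bounded at infinity. The quotient $\prod_j(s^2-\z_j^2)/X(s)$ is positive on $\R_+$. Hence \eqref{XK} shows that $\re\Phi(s)$ is a positive multiple of $|E(s)|^2$, and by reflection $\re\Phi\ge0$ on $\R\setminus\{0\}$. Outside the exceptional case $\Phi$ is bounded, and the maximum principle gives $\re\Phi>0$.

In the exceptional case $\arg n(it)$ tends to $(d-1)\pi$ from below, so $K(it)>0$ and $\Phi(it)>0$ for small $t$. Since $K(0)=-\frac\la2|E(0)|^2$, we get $E(0)=0$. Then $K=\eta_2E$ gives $\Phi=iC/\z+o(1/|\z|)$ at $0$, with $C\ge0$. The negative part of $\re\Phi$ is therefore $o(1/|\z|)$, and the Phragm\'en--Lindel\"of principle gives $\re\Phi>0$ again.

In particular $\Phi\ne0$ in $\C_+$. So the $\z_j$ are real, and the zeros of $K$ in $\C_+$ are simple and located at the points $it_r$. Since $\eta_1$ and $\eta_2$ both divide $K$, we have $\nu_r\le2$. A zero of $a_\pm$ requires $n=-1$, and a zero of $b_\pm$ requires $n=1$. This gives (ii).

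By Hopf's lemma, $i\Phi'(s)>0$ at every zero $s>0$ of $\Phi$. On $\R_+$, $\Phi$ is a positive analytic multiple of
\[
XK=\eta_1\eta_1^*+\eta_1\eta_2=|M|+M .
\]
A zero of $1-n^2$ would be a zero of both $\eta_1$ and $\eta_2$, hence a multiple zero of $XK$. So $n^2<1$ on $\R_+$, and $X(s)<s-\la$. The remaining claims follow, because $i(|M|+M)'=|M|(\arg M)'$ where $M<0$.
\end{proof}

Let $\gamma=0$ if the number of nodal regions of $u$ is odd, and $\gamma=\pi$ if it is even. Near $\pm1$, $u$ has the sign of $\mp w(\pm1)$. So, by \eqref{abinf} and Lemma \ref{Ham}, $b_+b_-$ has argument $\gamma$ at $it$ for large $t$. On $\overline Q$, away from $0$ and the $it_r$, we define continuous arguments
\[
\alpha=\arg(a_+a_-),\qquad\beta=\arg(b_+b_-),\qquad\theta=\arg M=\alpha+\beta+4\re\z,
\]
normalized by $\alpha(it)=0$ and $\beta(it)=\gamma$ for large $t$. Our first formula for $\m(u)$ comes from the rotation of the solutions of \eqref{ZS} along $I$.

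\begin{lemma}\label{Rot}
$\displaystyle \m(u)+\beta(\la)=\sum_{j=1}^d(-1)^{j-1}\theta(\z_j)$.
\end{lemma}

\begin{proof}
For $s\ge\la$, let $Y=(Y_1,Y_2)$ solve \eqref{ZS} on the upper side of $I$, with $\z=s$ and $Y(-1)=(1,0)$. If $s>\la$, then $Y^\dagger DY=s-\la>0$ while $D_{22}<0$, so $Y_1$ never vanishes. If $s=\la$, a direct computation gives
\[
Y(x)=\exp\Big(i\la\int_{-1}^x\cosh u\Big)\Big(\cosh\frac{u(x)}2,\ \sinh\frac{u(x)}2\Big).
\]
As $s\to\infty$, $e^{-is(x+1)}Y_1\to1$ uniformly, by the Riemann--Lebesgue lemma. Hence $T_{11}(s)=Y_1(1)$ has a continuous argument on $[\la,\infty)$ which equals $\m(u)-2\la$ at $s=\la$, and is $2s+o(1)$ at infinity. Set $Z:=T_{11}e^{i(\beta+2s)}$. Then
\[
\arg Z(\la)=\m(u)+\beta(\la),\qquad \arg Z-\theta\to0\quad\text{as }s\to\infty .
\]
By \eqref{XT},
\[
Z=\frac{P_1e^{i\theta}+P_2}{P_1-P_2},\qquad P_1=(s-\la)|a_+|^2,\quad P_2=(s+\la)|b_+|^2,\quad P_1-P_2=X .
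\]
So $\re(Ze^{-i\theta})\ge1$ where $X>0$, and $\re(-Z)\ge1$ where $X<0$. By continuity both inequalities hold at the $\z_j$, where $e^{i\theta}=-1$.

Let $\delta$ be the principal argument of $Ze^{-i\theta}$ where $X\ge0$, and of $-Z$ where $X\le0$. Then $\delta$ is continuous and $\delta(\la)=0$. The continuous function $\arg Z-\delta$ equals $\theta$ on $[\z_d,\infty)$. It differs from $\theta$ by a constant on each interval where $X\ge0$, and is constant on each interval where $X\le0$. Its value at $\la$ is therefore $\theta(\z_d)-\theta(\z_{d-1})+\dots+\theta(\z_1)$.
\end{proof}

The second formula comes from the constant $c$ in \eqref{Mn}. In the exceptional case we set $\nu_{d-1}:=2$; this number has coefficient $0$ in the next statement.

\begin{lemma}\label{Trace}
$\displaystyle \m(u)+\beta(\la)=\sum_{j=1}^d\theta(\z_j)-(d-1)\gamma+2\pi\sum_{r=1}^{d-1}\nu_r\Big\lfloor\frac{d-r}2\Big\rfloor$.
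\end{lemma}

\begin{proof}
Let us introduce
\begin{equation}\label{SU}
S:=\frac X{\z+\la},\qquad U:=\frac X{\z-\la},\qquad B:=\frac SU=\frac{\z-\la}{\z+\la},
\end{equation}
so that $1+S=\frac{\z(1+n)}{\z+\la}$ and $1-U=\frac{\z(1-n)}{\z-\la}$. In $Q$ we consider the holomorphic form
\[
\omega:=L_1\frac{dS}S-L_2\frac{dB}B,\qquad L_1:=\log\frac{\z^2M}{\z^2-\la^2},\qquad L_2:=\log(2b_+b_-).
\]
The branches are fixed by $\im L_2=\beta$, and by $\im L_1=\theta$ on $i\R_+$ and on $(\la,\infty)$. We integrate $\re\omega$ counterclockwise along the boundary of $Q\cap\{|\z|<R\}$, with disks of radius $\eps$ removed around $0$, $\la$, the $\z_j$ and the $it_r$. The total is zero. We compute the limit of each part as $\eps\to0$ and $R\to\infty$.

\step1 \emph{The arcs.} At infinity $L_1=4i\z+O(\log|\z|)$, $L_2=O(\log|\z|)$, and \eqref{Mn} gives $S'/S=(2\la+\frac c4+o(1))\z^{-2}$. So the large arc contributes $-2\pi(2\la+\frac c4)=-\pi\m(u)$. The half circles at $\z_j$ and $\la$ contribute $\pi\theta(\z_j)$ and $-\pi\beta(\la)$ respectively. Those at $it_r$ contribute $0$, since the singularities there are logarithmic.

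The arc at $0$ also contributes $0$. Indeed, $S'/S$ and $B'/B$ are bounded there. We have $M=K^2/(EE^*)$, and Harnack's inequality for $\re\Phi$ and $\re(1/\Phi)$ gives $L_1=O(|\log\im\z|)$. The same bound holds for $L_2$, because at least one of $a_+a_-$ and $b_+b_-$ is non-zero at $0$.

\step2 \emph{The real axis contributes $0$.} By \eqref{Mn}, on $\R_+$ we have
\[
\re L_1=\log(1+S)+\log|1-U|,\qquad \re L_2=\log|1-U|+\log\Big|\frac{2B}{1+B}\Big| .
\]
Therefore
\[
\re\omega=\log(1+S)\frac{dS}S+\log|1-U|\frac{dU}U-\log\Big|\frac{2B}{1+B}\Big|\frac{dB}B .
\]
Both $S$ and $B$ run from $-1$ to $1$. The function $U$ runs from $1$ to $+\infty$ and then from $-\infty$ to $1$. The excision at $\la$ produces symmetric principal values at $B=0$ and $U=\infty$, up to errors $O(\eps|\log\eps|)$. Since
\[
\int_{-1}^1\log(1+x)\frac{dx}x=\frac{\pi^2}4,\qquad\int_0^\infty\log\Big|\frac{1-x}{1+x}\Big|\frac{dx}x=-\frac{\pi^2}2,
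\]
the three terms give $\frac{\pi^2}4-\frac{\pi^2}2+\frac{\pi^2}4=0$.

\step3 \emph{The imaginary axis.} Let $y(t):=t^2M(it)/(t^2+\la^2)$. By \eqref{Xit} we have $|S|^2=1+y$, while $|B|=1$. Hence
\[
\re\omega=\frac{\log|y|}{2(1+y)}\,dy-\theta\,d\arg S+\beta\,d\arg B .
\]
The first term integrates to $0$, because $y$ vanishes at both ends. As $t$ decreases from $\infty$ to $0$, $\arg S$ goes from $0$ to $d\pi$, and $\arg B$ goes from $0$ to $\pi$. The functions $\theta$ and $\beta$ start at $\gamma$ and are piecewise constant. At each $t_r>0$, $\theta$ drops by $\pi\nu_r$, and so does $\beta$ if $r$ is even.

If $t_r>0$ and $\nu_r>0$, then $n(it_r)=(-1)^r$. So \eqref{argn} gives $\arg S(it_r)=r\pi$ for odd $r$, and $\arg S(it_r)=r\pi+\arg B(it_r)$ for even $r$. The contribution of the imaginary axis is therefore
\[
-\pi(d-1)\gamma+\pi^2\sum_{r\text{ odd}}\nu_r(d-r)+\pi^2\sum_{r\text{ even}}\nu_r(d-r-1).
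\]
Since $d$ is odd, adding the three steps gives the result.
\end{proof}

\begin{prop}\label{One}
The function $X$ has exactly one zero $\z_1$ in the closed right half-plane, and it is real and simple. The functions $a_\pm$, $b_\pm$ and $1-n^2$ do not vanish in $\overline Q$. Moreover, the statement on $\m(u)$ in Theorem \ref{Core} holds.
\end{prop}

\begin{proof}
\step1 \emph{We have $\theta(\z_1)>\gamma-\pi\sum_{r=1}^{d-1}\nu_r$ and $\theta(\z_{j+1})\ge\theta(\z_j)+2\pi$.}

By Lemma \ref{Car}(iii), each $\theta(\z_j)$ is an odd multiple of $\pi$, and $\theta$ can cross such a level only upwards. This gives the second claim, and also $\theta(s)<\theta(\z_1)$ for $s<\z_1$. For small $t$ we have $\theta(it)=\theta_0:=\gamma-\pi\sum_{t_r>0}\nu_r$.

If $E(0)\ne0$, then $1-n^2+M=\frac12\la^2|E|^2>0$ at $0$, which forces $M(0)>0$. So $\theta(s)\to\theta_0\in2\pi\mathbb Z$ as $s\to0$, and $\theta(\z_1)>\theta_0$.

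If $E(0)=0$, we use $M=K^2/(EE^*)$. Near $0$, it shows that $M$ is $\Phi^2$ times an even meromorphic function which is real on both axes. Call its order at the origin $2\ell$. Then $\ell\le-1$, except in the exceptional case, where $\ell\le1$. For small $s$ we have $\re\Phi(s)>0$, and
\[
\theta(s)=\theta_0+2\arg\Phi(s)-\pi\ell>\theta_0-\pi(\ell+1).
\]
With our convention on $\nu_{d-1}$, the first claim follows in all cases.

\step2 \emph{We have $d=1$.}

Let $d=2J+1$ and assume $J\ge1$. Subtracting the formulas of Lemmas \ref{Rot} and \ref{Trace}, and using Step 1, we find
\[
\begin{aligned}
0&=\sum_{i=1}^J\big(\theta(\z_{2i})-\gamma\big)+\pi\sum_{r=1}^{2J}\nu_r\Big(J-\Big\lfloor\frac r2\Big\rfloor\Big)\\
&>2\pi\sum_{i=1}^J(2i-1)-\pi\sum_{r=1}^{2J}\nu_r\Big\lfloor\frac r2\Big\rfloor\ \ge\ 2\pi J^2-2\pi J^2=0 ,
\end{aligned}
\]
since $\nu_r\le2$. This is a contradiction.

\step3 \emph{The function $1-n^2$ does not vanish in $\overline Q$.}

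Now $\Phi=(\z^2-\z_1^2)K$. So $K(it)<0$, and $\im n(it)>0$ by \eqref{Xit}. By the maximum principle $\im n>0$ in $Q$. We already know that $n^2<1$ on $\R_+$. If $n(0)^2=1$, then $\eta_1$, $\eta_2$ and $E$ vanish at $0$, so $K(it)=o(t)$. This contradicts Harnack's inequality $\Phi(it)\ge C^{-1}t$ for small $t$. Thus $1-n^2=4a_\pm a_\pm^*b_\pm b_\pm^*$ has no zeros in $\overline Q$ and, by symmetry, in the closed right half-plane.

\step4 \emph{Conclusion of the proof.}

Let $b$ be $b_+$ or $b_-$, with its sign changed if necessary so that $b>0$ on $i\R_+$. Then $\arg b$ is a bounded harmonic function in the right half-plane which vanishes on $i\R_+$. On the other half of the boundary we have $2b(-it)b(it)=1-\overline{n(it)}$, which has positive imaginary part. Moreover $\arg b(-it)\to\pi/2$ as $t\to\infty$, by \eqref{abinf}. Hence $0<\arg b(-it)<\pi$, and so $0<\arg b(\la)<\pi/2$.

It follows that $0<\beta(\la)-\gamma<\pi$. Write $\theta(\z_1)-\gamma=j\pi$; the integer $j$ is odd exactly when $\gamma=0$. Lemma \ref{Rot} gives $\m(u)=j\pi-(\beta(\la)-\gamma)$, as required.
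\end{proof}

\section{Properties of the linearized operator}\label{Sec:Lin}

The following proposition completes the proof of Theorem \ref{Core}.

\begin{prop}\label{Nondeg}
If $\ph$ is a weak solution of $\fl\ph=2\la\cosh u\,\ph$ in $I$, with $\ph=0$ outside $I$, then $\ph\equiv0$.
\end{prop}

\begin{proof}
We may assume that $\ph$ is real. Let $\dot W$ be given by \eqref{W} with $\rho=2\la\cosh u\,\ph$. We repeat the constructions of Section \ref{Sec:Spec} for $W+\eps\dot W$, defining $n$ through $a_+$ and $b_+$. A dot denotes the derivative at $\eps=0$.

\step1 \emph{The linearized relations.}

The bounds $a_\pm=O(1)$ and $b_\pm=O((1+|\z|)^{-1/2})$ hold uniformly for complex $|\eps|\le1$. Hence they also hold for $\dot a_\pm$ and $\dot b_\pm$. By \eqref{abinf} and Proposition \ref{One}, the functions
\[
f:=\frac{\dot M}M,\qquad\chi:=-\frac{2\dot n}{1-n^2}
\]
are holomorphic near $\overline Q\setminus\{0\}$ and bounded in $\overline Q$. We also set
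\[
f_0:=n+\frac{\z K}2,\qquad h_0:=-\frac{\z(1-n^2)}{2X},\qquad h:=h_0\chi=\frac{\dot X}X .
\]
The function $f_0$ is bounded in $\overline Q$. The only pole of $h_0$ is a simple one at $\z_1$, and $h_0$ is $O(|\z|)$ at $0$ and $O(|\z|^{-1})$ at infinity.

For real $\eps$, the identities \eqref{unit} and \eqref{T1} hold exactly, since their proofs do not use the equation. On the upper side of $I$ we have $W+\eps\dot W=(u+\eps\ph)'+2i\la\sinh(u+\eps\ph)+O(\eps^2)$. So \eqref{T2} holds modulo $\eps^2$. The first identity in \eqref{Mn} and the identities of Proposition \ref{Rel} were derived from these algebraically. They therefore hold modulo $\eps^2$, with $\dot E$ entire. Let
\[
\tau(t):=\frac{t^2M(it)}{|X(it)|^2}.
\]
Differentiating \eqref{Mn} and \eqref{Xit} we get
\begin{equation}\label{lin}
\chi\in\R,\quad\re f=n\chi\quad\text{on }\R_+;\qquad f\in\R,\quad2\re h=\tau f\quad\text{on }i\R_+ .
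\end{equation}
Differentiating $XK=1-n^2+M$ at $\z_1$, where $X=0$ and $M=n^2-1$, we get
\begin{equation}\label{lin1}
f(\z_1)=f_0(\z_1)\chi(\z_1).
\end{equation}
The pair $(f_0,h_0)$ satisfies the same conditions on the imaginary axis. Indeed, \eqref{Xit} and the formula $h_0=-\frac\z2(K-M/X)$ give
\begin{equation}\label{frame}
f_0=\re n,\qquad2\re h_0=\tau f_0\qquad\text{on }i\R_+ .
\end{equation}
On the real axis, \eqref{XK} gives
\begin{equation}\label{frameR}
\re(f_0h_0)=nh_0-\varpi,\qquad\varpi:=\tfrac18s^2(1-n^2)|E|^2,
\end{equation}
and $\varpi>0$ outside a discrete set.

\step2 \emph{Two integral identities.}

If $F$ is holomorphic near $\overline Q\setminus\{0\}$ and $F=O(\min\{|\z|,|\z|^{-1}\})$ in $\overline Q$, Cauchy's theorem gives
\begin{equation}\label{Cauchy}
\int_0^\infty\re F(s)\frac{ds}s=\int_0^\infty\re F(it)\frac{dt}t .
\end{equation}
Let $\Gamma:=f-f_0\chi$. By \eqref{lin1}, we can take $F=\Gamma h_0$ and $F=\Gamma h$. On $\R_+$ we have $\re(\Gamma h_0)=\varpi\chi$. On $i\R_+$, the function $\Gamma h_0=fh_0-f_0h$ is purely imaginary, by \eqref{lin} and \eqref{frame}. Consequently, on $i\R_+$,
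\[
f_0\re(\Gamma h)=\re\big(\Gamma h_0(f-\Gamma)\big)=\re\big(\overline{\Gamma h_0}\,\Gamma\big)=\tfrac12\tau f_0|\Gamma|^2 .
\]
The zeros of $f_0$ are isolated, so we can divide by it. We obtain
\begin{equation}\label{ids}
\int_0^\infty\varpi\chi\frac{ds}s=0,\qquad\int_0^\infty\varpi\chi^2\frac{ds}s=\frac12\int_0^\infty\tau|\Gamma|^2\frac{dt}t .
\end{equation}

\step3 \emph{We have $\chi\equiv0$.}

By Proposition \ref{One}, $\tau$ has constant sign. If $\tau<0$, the second identity in \eqref{ids} gives $\chi\equiv0$. Assume then that $\tau>0$. With $S$ and $U$ as in \eqref{SU}, set
\[
\chi_1:=\chi(\z_1),\qquad\tilde f:=f-\chi_1f_0,\qquad\tilde h:=(\chi-\chi_1)h_0,\qquad
\Theta:=\frac12-\frac X{\z(1-n)}=\frac12+\frac1{1-U^{-1}} .
\]
The function $\tilde h$ has no pole. The function $\Theta$ is holomorphic near $\overline Q\setminus\{0\}$ and is $O(|\z|+|\z|^{-1})$. So \eqref{Cauchy} applies to $F:=\tilde f\tilde h-\Theta\tilde h^2$.

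On $i\R_+$ we have $\tilde f=2\re\tilde h/\tau$, hence
\[
\re F=\frac{|\tilde h|^2}\tau-\re\Big[\Big(\Theta-\frac1\tau\Big)\tilde h^2\Big].
\]
By \eqref{Xit}, $\tau=1-r^2$ with $r:=|U|^{-1}<1$. Therefore
\[
\Big|\Theta-\frac1\tau\Big|\le\frac12+\Big|\frac1{1-U^{-1}}-\frac1{1-r^2}\Big|=\frac12+\frac r{1-r^2}\le\frac1\tau,
\]
and $\re F\ge0$ on $i\R_+$.

On $\R_+$, \eqref{lin} and \eqref{frameR} give $\re(\tilde f\tilde h)=\frac n{h_0}\tilde h^2+\chi_1\varpi(\chi-\chi_1)$. Moreover,
\[
\frac n{h_0}-\Theta=\frac X{s(1+n)}-\frac12=-\frac{1-S}{2(1+S)},\qquad-1<S<1 .
\]
Using the first identity in \eqref{ids}, we arrive at
\[
0\le\int_0^\infty\re F\,\frac{ds}s=-\int_0^\infty\frac{1-S}{2(1+S)}\,\tilde h^2\,\frac{ds}s-\chi_1^2\int_0^\infty\varpi\,\frac{ds}s .
\]
Hence $\tilde h\equiv0$ and $\chi_1=0$, that is, $\chi\equiv0$.

\step4 \emph{Conclusion of the proof.}

Since $\dot n=0$, the functions $\dot a_+/a_+$ and $\dot b_+/b_+$ are purely imaginary on $\R\setminus\{0\}$. They are bounded and holomorphic in $\C_+$ and real on $i\R_+$, so they vanish. We finish with a linearized form of Bennewitz's proof of the Borg--Marchenko theorem \cite{Ben}.

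For $x>1$, let $\Psi(x,\z)$ be the transfer matrix of \eqref{ZS} from $1$ to $x$, with potential $W+\eps\dot W$. It is entire in $\z$. For $\z\in\overline\C_+$ put
\[
N:=\Psi\begin{pmatrix}a_+&0\\-ib_+&1\end{pmatrix}e^{-i\z(x-1)\sigma_3}.
\]
The first column of $N$ is $(a(x),-ib(x))$, where $(a,b)$ solves \eqref{Volt} with $\psi=0$. The second column solves the analogous Volterra system on $[1,x]$, with kernel $e^{2i\z(x-x')}$. By the Riemann--Lebesgue lemma, $N$ tends to the identity as $\z\to\infty$ in $\overline\C_+$, uniformly for complex $|\eps|\le1$. Hence $\dot N\to0$.

As $\dot a_+=\dot b_+=0$, we have $\dot\Psi\Psi^{-1}=\dot NN^{-1}\to0$ in $\overline\C_+$. The same holds in the lower half-plane, because $\Psi(x,-\z)=\sigma_1\Psi(x,\z)\sigma_1$. Liouville's theorem gives $\dot\Psi\equiv0$. Then $\dot W=0$ on $(1,\infty)$, hence everywhere, and $\ph\equiv0$ by \eqref{Wpm}.
\end{proof}

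\section{Proof of the main theorems}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem \ref{Main}]
The statement on the zeros is contained in Lemma \ref{Ham}. We write \eqref{Eq} as $u-\fli(2\la\sinh u)=0$ in $C(\bar I)$. This equation is real analytic, and its linearization is a compact perturbation of the identity. By Theorem \ref{Core} and the implicit function theorem, every non-trivial solution lies on a unique maximal analytic curve of non-trivial solutions $u_\la$, $\la\in(\la_-,\la_+)\subset(0,\infty)$. We call such a curve a branch. The number of nodal regions is constant on a branch, by (R1) and Remark \ref{Stable}. The integer $j$ of Theorem \ref{Core} is constant too, by continuity of $\m$.

\step1 \emph{Every branch ends at an eigenvalue.}

Since $4\la\le\m(u_\la)<j\pi$, we have $\la_+<\infty$. By Lemma \ref{Comp}, $u_\la$ is relatively compact as $\la\to\la_+$. A non-trivial limit point would be a non-degenerate solution, and the branch could be continued. Hence $u_\la\to0$.

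By (R1), along a subsequence, $u_\la/\|u_\la\|_\infty$ and $\sinh u_\la/\|u_\la\|_\infty$ converge in $C^{0,\frac14}(\bar I)$ to an eigenfunction $\phi_i$, with eigenvalue $\mu_i=2\la_+$. By Remark \ref{Stable}, $\phi_i$ has as many nodal regions as $u_\la$. Moreover $\m(u_\la)\to2\mu_i$, so that
\begin{equation}\label{mui}
\frac{(j-1)\pi}2\le\mu_i\le\frac{j\pi}2 .
\end{equation}

\step2 \emph{The eigenfunction $\phi_k$ has $k$ nodal regions.}

For each $k$, take the solution in (R3), with $\la$ so small that $|\m-k\pi|<\pi$. Then $j\in\{k,k+1\}$, and $j=k$ by parity. Let its branch end at $\mu_{i(k)}/2$. By \eqref{mui}, $i(k)$ is non-decreasing. It is also injective, because the eigenvalues are simple and $\phi_{i(k)}$ has $k$ nodal regions. So $i(k)-k$ is non-negative and non-decreasing. By (R2) and \eqref{mui} it vanishes for large $k$. Hence $i(k)=k$ for all $k$.

\step3 \emph{Existence and uniqueness.}

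By Steps 1 and 2, every solution with $k$ nodal regions lies on a branch which tends to $0$ at $\la_+=\mu_k/2$. In particular $\la<\mu_k/2$.

Since $\mu_k$ is a simple eigenvalue of a self-adjoint operator, the Crandall--Rabinowitz theorem \cite{CR} applies. It says that the non-trivial solutions $(\la,u)$ near $(\mu_k/2,0)$ form a single curve, parametrized by $\int_Iu\phi_k\ne0$. Along any branch ending at this point, after a change of sign if necessary, the parameter takes all small positive values. So, up to sign, any two such branches meet, and therefore coincide. This unique branch contains the solutions in (R3) for all small $\la$, so $\la_-=0$. Since $j=k$ on it, the bounds on $\m$ follow.

\step4 \emph{Symmetry and Morse index.}

By uniqueness $u_{k,\la}(-x)=\pm u_{k,\la}(x)$. The sign is $(-1)^{k-1}$, because there are $k-1$ simple zeros.

By non-degeneracy, the Morse index is constant on the branch. For $\la$ close to $\mu_k/2$, the potentials $V_0=2\la\frac{\sinh u}u$ and $V=2\la\cosh u$ are uniformly close to $\mu_k$. Hence the eigenvalue $0$ of $\fl-V_0$, whose eigenfunction is $u$, is the $k$-th one. Since $V>V_0$ almost everywhere, the $k$-th eigenvalue of $\fl-V$ is negative. The next one is close to $\mu_{k+1}-\mu_k>0$. So the Morse index is $k$.
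\end{proof}

\begin{proof}[Proof of Theorem \ref{Blow}]
The statement on $\F$ is Proposition A below. By Theorem \ref{Main}, $u_{k,\la}$ is the solution in (R3) for small $\la$. Since $\F$ has only one maximum point, the limit in (R3) does not depend on the subsequence.
\end{proof}

\section*{Appendix: Critical points of the reduced energy}

\begin{propA}
The function $\F$ in \eqref{F} has exactly one critical point, its maximum point, if $a_{i+1}=-a_i$ for all $i$. It has no critical point otherwise.
\end{propA}

\begin{proof}
\step1 \emph{At a critical point the signs alternate.}

Let $u_0=2\pi\sum_ia_iG(\xi_i,\cdot)$. Then
\[
u_0'(x)=-\frac2{\sqrt{1-x^2}}\sum_i\frac{a_i\sqrt{1-\xi_i^2}}{x-\xi_i},
\]
so $(u_0')^2$ is a rational function. It is $O(x^{-4})$ at infinity and has at most simple poles at $\pm1$. Near $\xi_i$ we have $u_0'=-\frac{2a_i}{x-\xi_i}+\pi a_i\partial_i\F+O(|x-\xi_i|)$. At a critical point, $(u_0')^2$ has therefore no residue at the $\xi_i$. This forces
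\[
u_0'(x)^2=\sum_i\frac4{(x-\xi_i)^2}+\frac{4k}{1-x^2}>0\qquad\text{for }x\in I .
\]
So $u_0$ is monotone in $(\xi_i,\xi_{i+1})$. Since $a_iu_0\to+\infty$ at $\xi_i$, we get $a_{i+1}=-a_i$.

\step2 \emph{If the signs alternate, $\F$ is strictly concave in the variables $\vartheta_i=\arccos\xi_i$.}

Put $x_i=a_i\vartheta_i$, $y_i=-x_i$ and $C_{ij}=1/\sin\frac{x_i-y_j}2$. We have
\[
\pi H(\xi_i,\xi_i)=\log(2\sin^2\vartheta_i),\qquad \pi a_ia_jG(\xi_i,\xi_j)=\log\bigg|\frac{\sin\frac{x_i+x_j}2}{\sin\frac{x_i-x_j}2}\bigg| .
\]
So Cauchy's determinant formula gives
\[
\pi\F=k\log2+\sum_i\log\sin\vartheta_i-\log|\det C| .
\]
It suffices to show that $\log|\det C|$ is convex. Cauchy's formula, applied to the minors, gives $(C^{-1})_{ji}=-p_iq_jC_{ij}$, where
\[
p_i=\frac{\prod_j\sin\frac{x_i-y_j}2}{\prod_{l\ne i}\sin\frac{x_i-x_l}2},\qquad
q_j=\frac{\prod_i\sin\frac{y_j-x_i}2}{\prod_{l\ne j}\sin\frac{y_j-y_l}2}.
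\]
As the signs alternate, the $x_i$ and the $y_j$ interlace in $(-\pi,\pi)$. Hence all the $p_i$ have one sign and all the $q_j$ have the opposite sign. Thus the matrix $O_{ij}=|p_iq_j|^{1/2}C_{ij}$ is orthogonal.

Move $(\vartheta_i)$ along a straight line. Let $\delta_{ij}$ be the velocity of $\frac{x_i-y_j}2$, let $\kappa_{ij}=\cot\frac{x_i-y_j}2$, and let $P_{ij}=O_{ij}\kappa_{ij}\delta_{ij}$. Then
\[
\begin{aligned}
(\log|\det C|)''&=\tr(C^{-1}C'')-\tr\big((C^{-1}C')^2\big)\\
&=\sum_{i,j}O_{ij}^2(1+2\kappa_{ij}^2)\delta_{ij}^2-\tr\big((O^{T}P)^2\big)\ge0,
\end{aligned}
\]
because $\tr((O^TP)^2)\le\sum_{i,j}P_{ij}^2$.

The set $\{\pi>\vartheta_1>\dots>\vartheta_k>0\}$ is convex, so $\F$ has at most one critical point. It has a maximum point by \cite[Proposition 6.6]{DMP}.
\end{proof}

\end{document}
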